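\documentclass{article}
\usepackage{amsmath}
\begin{document}
\centerline{\normalsize\bf THE DEMOCRATIC MIXING OF LEPTONS}
\centerline{\normalsize\bf AND AN EXACT SUM RULE}
\vspace*{0.6cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the democratic model of lepton mixing without expanding in its breaking terms. If the neutrinos have no democratic mass term, no diagonal breaking, real or complex, fits the measured angles. If they have one, and a single real breaking pattern acts on all leptons, the mixing matrix obeys an exact sum rule that extends $\sin^2 2\theta_{23}=8/9$ to nonzero $\theta_{13}$ and to all orders in the charged-lepton mass ratios. With as many parameters as the original model we obtain $\sin^2\theta_{23}=0.574\pm0.004$, $\delta=\pi$, the normal ordering and a lightest neutrino mass of $9.1\pm0.2$ meV. This agrees with the oscillation data at the $2\sigma$ level.
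\end{abstract}

\section{Main Chapter}

In this paper we ask how much of the lepton mixing is fixed by the democratic symmetry when its breaking is treated exactly. The mass matrices to be studied are
\begin{equation}
M_l=C_lJ+\Delta_l\,,\qquad M_\nu=C_\nu J+\Delta_\nu\,,\qquad
J=\begin{pmatrix}1&1&1\\1&1&1\\1&1&1\end{pmatrix},
\label{M}
\end{equation}
where $\Delta_l$ and $\Delta_\nu$ are diagonal. Fritzsch and Xing \cite{FX} proposed that the neutrinos lack the democratic or ``pairing'' term, $C_\nu=0$. At lowest order they found $\theta_{12}=45^\circ$, $\theta_{13}=0$ and $\sin^22\theta_{23}=8/9$. The first corrections raise the last number to $0.94$ (see also Ref.~\cite{FTY}) and give $\theta_{13}\approx3^\circ$.

We use the standard parametrization of the mixing matrix $U$, with rows $\alpha=e,\mu,\tau$, columns $i=1,2,3$, and $s_{ij}=\sin\theta_{ij}$, $c_{ij}=\cos\theta_{ij}$. For the normal ordering, a global fit of December 2026 \cite{Fit} gives
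\begin{equation}
\begin{aligned}
s_{12}^2&=0.3033\pm0.0057\,, & \Delta m^2_{21}&=(74.2\pm0.7)~{\rm meV}^2,\\
s_{13}^2&=0.02212\pm0.00055\,, & \Delta m^2_{31}&=(2506\pm15)~{\rm meV}^2,\\
s_{23}^2&=0.546^{+0.017}_{-0.024}\,, & \delta&=\big(194^{+22}_{-20}\big)^\circ .
\end{aligned}
\label{data}
\end{equation}

The democratic pattern has been modified in several ways. A term $C_\nu\neq0$ was used in Ref.~\cite{FX04} to lower the solar angle, but $\theta_{13}$ stayed near $3^\circ$. A larger $\theta_{13}$ follows from additional breaking parameters \cite{Zhou} or from random perturbations \cite{GKY}. A recent study \cite{DNP} deforms the mixing matrix itself by three free parameters and finds $\delta$ between $328^\circ$ and $360^\circ$. The most predictive realistic scheme known to us \cite{SYZ} expresses $U$ through mass ratios alone, with one parameter fewer than we shall use. It yields $\delta\approx338^\circ$, well outside the present $2\sigma$ range of $155^\circ$ to $278^\circ$ \cite{Fit}.

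Our main result is the sum rule (\ref{rule}), together with the mass formula (\ref{kappa}). Both are exact, and the sum rule is sufficient as well as necessary. To our knowledge neither has been given before.

Let us first show that $C_\nu=0$ cannot be retained. Ref.~\cite{GKY} noted the difficulty in the limit $m_e=m_\mu=0$. Here we keep the physical masses and allow arbitrary complex values of $C_l$ and $\Delta_l={\rm diag}(d_1,d_2,d_3)$. We use units $m_\tau=1$ and put $c=|C_l|$.

Being symmetric, $M_l$ can be written as $\sum_\alpha m_\alpha v_\alpha v_\alpha^T$ with orthonormal vectors $v_\alpha$. Since $M_\nu$ is diagonal, $|v_{\alpha i}|=|U_{\alpha i}|$. Up to a phase, the adjugate of $M_l$ is $\sum_\alpha m_\beta m_\gamma v_\alpha^*v_\alpha^\dagger$, where $(\alpha,\beta,\gamma)$ is cyclic. Its off-diagonal elements are $-C_ld_i$, and $|v_{\alpha j}v_{\alpha k}|\le1/2$ for $j\ne k$. Hence
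\begin{equation}
c\,|d_i|\le\tfrac12(m_\mu+m_e+m_em_\mu)<0.03\,.
\end{equation}
The norm of $M_l$ gives $1\le3c+\max|d_i|$. It follows that $c\le3c^2+0.03$, so either $c\le1/30$ or $c\ge0.3$.

In the first case the off-diagonal elements of $M_l$ give
\[
|v_{\tau j}v_{\tau k}|\le c+\tfrac12(m_\mu+m_e)<0.064\,.
\]
Then $|U_{\tau3}|^2(1-|U_{\tau3}|^2)<0.009$, whereas the observed value is about $0.25$. In the second case $|d_3|\le0.1$, and the third component of $M_lv_e^*=m_ev_e$ gives
\[
|v_{e1}+v_{e2}+v_{e3}|\le\frac{|d_3|+m_e}{c}\,|U_{e3}|\le0.335\,|U_{e3}|\,.
\]
The triangle inequality now implies
\begin{equation}
|c_{12}-s_{12}|\le1.335\,\tan\theta_{13}\,.
\label{nogo}
\end{equation}
Even for $s_{13}^2=0.0238$, the upper end of its $3\sigma$ range, this requires $s_{12}^2>0.35$. That is more than eight standard deviations above the measured value.

We therefore admit $C_\nu\ne0$. In return we assume that the permutation symmetry is broken in the same direction in both sectors:
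\begin{equation}
\Delta_f=a_f{\bf 1}+b_fD\quad(f=l,\nu),\qquad
D={\rm diag}(\cos\phi_1,\cos\phi_2,\cos\phi_3)\,,
\label{ansatz}
\end{equation}
with $\phi_k=\phi+2\pi k/3$. The matrices ${\bf 1}$ and $J$ are invariant under simultaneous permutations of left- and right-handed fields. The matrix $D$ is a general traceless diagonal matrix of fixed norm, i.e.\ one $S(3)$ doublet. Related ideas of a common diagonal breaking appear in Ref.~\cite{Common}.

As in Ref.~\cite{FX} we take $CP$ to be conserved, so that $C_f$, $a_f$, $b_f$ and $\phi$ are real. These are seven parameters, as many as in the original model. None is assumed to be small. Both $b_f$ must be nonzero, since otherwise two masses would coincide. The mass matrices are taken at low energy, and radiative corrections are neglected.

Let $\lambda_\alpha=\pm m_\alpha$ and $\kappa_i=\pm m_i$ be the eigenvalues of $M_l$ and $M_\nu$. We define
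\begin{equation}
L=\frac{M_l-\lambda_e{\bf 1}}{\lambda_\tau-\lambda_e}\,,\qquad
r=\frac{\lambda_\mu-\lambda_e}{\lambda_\tau-\lambda_e}\,,\qquad
n=\frac{1}{\sqrt3}(1,1,1)^T .
\end{equation}
The eigenvalues of $L$ are $0$, $r$ and $1$. Elimination of $D$ gives
\begin{equation}
M_\nu=x\,{\bf 1}+yL+z\,nn^T\,,\qquad y\ne0\,.
\label{lin}
\end{equation}
We assume that no element of $U$ vanishes, as is the case in nature. The solution takes three steps.

The first step is to express the democratic vector $n$ through $U$. We work in the basis where $L={\rm diag}(0,r,1)$, so that the columns $u_i$ of $U$ are the eigenvectors of $M_\nu$. By Eq.~(\ref{lin}),
\begin{equation}
(\kappa_i-x)\,u_i=y\,Lu_i+z\,(n\cdot u_i)\,n\,.
\label{eig}
\end{equation}
Thus $\det(u_i,Lu_i,n)=0$. After division by $U_{ei}U_{\mu i}U_{\tau i}$ this reads
\begin{equation}
\frac{(1-r)\,n_e}{U_{ei}}-\frac{n_\mu}{U_{\mu i}}+\frac{r\,n_\tau}{U_{\tau i}}=0\qquad(i=1,2,3).
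\label{det}
\end{equation}
Now introduce the product of the elements in each row,
\begin{equation}
P_\alpha=U_{\alpha1}U_{\alpha2}U_{\alpha3}\,.
\end{equation}
The columns of $U$ are orthogonal, so $\sum_\alpha P_\alpha/U_{\alpha i}=0$ for each $i$. The matrix with elements $1/U_{\alpha i}$ cannot have rank one, because $U$ would then have rank one too. Its null vector is therefore unique up to a factor, and Eq.~(\ref{det}) is equivalent to
\begin{equation}
(n_e,\,n_\mu,\,n_\tau)\;\propto\;\Big(\frac{P_e}{1-r},\;-P_\mu,\;\frac{P_\tau}{r}\Big).
\label{n}
\end{equation}

The second step uses the fact that the breaking is diagonal. In the democratic basis $L=a{\bf 1}+bD+CJ$ for some real $a$, $b$, $C$. We complete $n$ to an orthonormal basis by the vectors $f_k=\sqrt{2/3}\,\cos\phi_k$ and $h_k=\sqrt{2/3}\,\sin\phi_k$. In the basis $(n,f,h)$ one finds
\begin{equation}
L=\begin{pmatrix}
a+3C& b/\sqrt2&0\\
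b/\sqrt2& a+\frac b2\cos3\phi&\frac b2\sin3\phi\\
0&\frac b2\sin3\phi& a-\frac b2\cos3\phi
\end{pmatrix}.
\label{tri}
\end{equation}
Let $\sigma$ be the length of the component of $Ln$ orthogonal to $n$. Let $G$ be the difference of the two eigenvalues of $L$ projected on the plane orthogonal to $n$. Eq.~(\ref{tri}) shows that $\sigma^2=b^2/2$ and $G^2=b^2$, and hence
\begin{equation}
G^2=2\sigma^2 .
\label{G}
\end{equation}

The third step is to evaluate Eq.~(\ref{G}) in the basis of the first step. With $w_\alpha=n_\alpha^2$ we have
\[
\sigma^2=n\cdot L^2n-(n\cdot Ln)^2=r^2w_ew_\mu+w_ew_\tau+(1-r)^2w_\mu w_\tau\,.
\]
The projected eigenvalues are the roots of
\[
n\cdot{\rm adj}(\lambda-L)\,n=w_e(\lambda-r)(\lambda-1)+w_\mu\lambda(\lambda-1)+w_\tau\lambda(\lambda-r)\,.
\]
This polynomial is monic, so $G^2$ is its discriminant:
\[
G^2=\big[(1+r)w_e+w_\mu+rw_\tau\big]^2-4rw_e(w_e+w_\mu+w_\tau)\,.
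\]
By Eq.~(\ref{n}), $w_e=r^2Xw_\tau$ and $w_\mu=r^2Yw_\tau$, where
\begin{equation}
X=\frac{P_e^2}{(1-r)^2P_\tau^2}\,,\qquad Y=\frac{P_\mu^2}{P_\tau^2}\,.
\end{equation}
Dividing $G^2-2\sigma^2$ by $r^2w_\tau^2$, we arrive at the sum rule
\begin{equation}
\boxed{\begin{aligned}
F\equiv{}&1-2(1+r-r^2)X-2(1-3r+r^2)Y\\
&+r^2\big[(1-r)^2X^2+2(1-r-r^2)XY+Y^2\big]=0\,.
\end{aligned}}
\label{rule}
\end{equation}
It contains only the mixing matrix and the charged-lepton masses.

The neutrino masses follow from the $e$ and $\mu$ components of Eq.~(\ref{eig}), which give $(\kappa_i-x)U_{ei}n_\mu=(\kappa_i-x-yr)U_{\mu i}n_e$. Inserting Eq.~(\ref{n}) we obtain, for $(i,j,k)$ cyclic,
\begin{equation}
\kappa_i=x+yr\,K_i\,,\qquad
K_i=\frac{U_{ej}U_{ek}}{U_{ej}U_{ek}+(1-r)\,U_{\mu j}U_{\mu k}}\,.
\label{kappa}
\end{equation}

The model imposes no further relation. To see this, take a real orthogonal $U$ with $F=0$ and define the unit vector $n$ by Eq.~(\ref{n}). Suppose that the numbers $N_i=n\cdot u_i$ are nonzero. This holds for any realistic $U$, since $n$ is then close to the $\tau$ direction.

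Choose $f$ along the component of $Ln$ orthogonal to $n$, and $h$ orthogonal to both. Then $L$ is tridiagonal. Because $F=0$ means $G^2=2\sigma^2$, it has the form (\ref{tri}): $\sigma$ fixes $b$, the lower block fixes $a$ and $\phi$, and the corner fixes $C$. A democratic basis for $M_l$ therefore exists.

Next put $L_{jk}=u_j\cdot Lu_k$. In the neutrino basis the equations $\det(u_i,Lu_i,n)=0$ become $L_{12}N_3=L_{13}N_2=L_{23}N_1$. Thus $L_{jk}=\eta N_jN_k$ for all $j\ne k$, with a common $\eta$. It follows that $U$ diagonalizes $M_\nu=x{\bf 1}+y(L-\eta\,nn^T)$ for any $x$ and $y$. This matrix has the form (\ref{lin}), which completes the proof.

The known results are limiting cases of Eq.~(\ref{rule}). For $r\to0$ it becomes
\begin{equation}
|U_{\tau1}U_{\tau2}U_{\tau3}|^2=2\,|U_{e1}U_{e2}U_{e3}|^2+2\,|U_{\mu1}U_{\mu2}U_{\mu3}|^2 .
\end{equation}
The democratic mixing matrix satisfies this as $1/27=0+2/54$. For $\theta_{13}\to0$ one has $X=0$ and $Y=\cot^2\theta_{23}$. The root that stays finite at $r=0$ gives
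\begin{equation}
\sin^22\theta_{23}=\tfrac89\,(1+r)+O(r^2)
\end{equation}
for any solar angle. This contains both $8/9$ and the corrected value $0.94$ of Ref.~\cite{FX}.

We now turn to the atmospheric angle at the measured $\theta_{13}$. Put $t=\tan\theta_{23}$, $\epsilon=\cos\delta=\pm1$ and $\xi=2s_{13}\cot2\theta_{12}=0.1273$. Then
\begin{equation}
\left|\frac{P_e}{P_\tau}\right|=\frac{s_{13}c_{13}(1+t^2)^{3/2}}{t^2-\epsilon\xi t-s_{13}^2}\,,\qquad
\frac{P_\mu}{P_\tau}=\frac{1+\epsilon\xi t-s_{13}^2t^2}{t-\epsilon\xi-s_{13}^2/t}\,.
\label{ratios}
\end{equation}
The charged-lepton masses give $r=\pm0.0595$, up to a shift of $0.0003$ that depends on the sign of $\lambda_e$. There are thus four cases, labelled by $\epsilon$ and the sign of $r$. We examine them for $0.4\le s_{23}^2\le0.6$, an interval that contains the $3\sigma$ range $0.440$--$0.587$ \cite{Fit}.

Both ratios in Eq.~(\ref{ratios}) decrease with $t$ in this interval. The derivative of the first has the sign of $t^3-(2+3s_{13}^2)t+\epsilon\xi(1-2t^2)$, which is below $-0.3$. In the second, the logarithmic derivative of the numerator is below $0.2$ and that of the denominator is above $0.7$. Moreover $X<1$ and $Y<3$, so $F$ decreases with $X$ and $Y$. Hence $F$ increases with $\theta_{23}$. At the upper end $s_{23}^2=0.6$ its values are
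\begin{equation}
\begin{array}{c|cc}
 & r>0 & r<0\\ \hline
\delta=\pi & +0.09 & -0.08\\
\delta=0 & -1.24 & -1.87
\end{array}
\end{equation}
Only the case $\delta=\pi$, $r>0$ can have a root, and it has at most one. There $F=-0.0144$ at $s_{23}^2=0.570$. At $s_{23}^2=0.574$ we find $X=0.1458$, $Y=0.4200$ and $F=0.0001$. The result is
\begin{equation}
\delta=\pi\,,\qquad \sin^2\theta_{23}=0.574\pm0.004\,,\qquad \sin^22\theta_{23}=0.978\,.
\label{pred}
\end{equation}
The error comes almost entirely from the solar angle, with $\partial s_{23}^2/\partial s_{12}^2=0.74$. The sign of $\lambda_e$ changes $s_{23}^2$ by less than $0.0002$.

The phase lies within $1\sigma$ of Eq.~(\ref{data}), while the other $CP$-conserving value is disfavored at $3.2\sigma$. The angle lies near the upper end of the $2\sigma$ range $0.454$--$0.576$ \cite{Fit}. The octant is not yet settled: NuFIT 6.1 \cite{NuFIT} has its minimum at $0.470$ and allows values up to $0.584$ at $3\sigma$. Numbers close to Eq.~(\ref{pred}) were recently obtained from a different hypothesis, quark--lepton complementarity \cite{SK}.

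Let us next determine the neutrino spectrum. The mixing matrix is now
\begin{equation}
U=\begin{pmatrix}
0.8254&0.5446&-0.1487\\
-0.2654&0.6068&0.7492\\
0.4983&-0.5789&0.6454
\end{pmatrix}.
\end{equation}
Eq.~(\ref{kappa}) gives $K_i=(-0.2337,\,0.3963,\,1.5082)$, and therefore
\[
q\equiv\frac{\kappa_2-\kappa_1}{\kappa_3-\kappa_1}=0.362\pm0.004\,.
\]
From the definitions of $q$ and of the mass-squared differences,
\begin{equation}
\Delta m^2_{31}-\frac{\Delta m^2_{21}}{q}=(1-q)(\kappa_3-\kappa_1)^2 .
\end{equation}
Since $0<q<1$ and $\Delta m_{21}^2>0$, the ordering must be normal. Up to an overall sign we obtain $\kappa_3-\kappa_1=60.04$ meV and $\kappa_3+\kappa_1=41.74$ meV. Thus $\kappa_1$ is opposite in sign to $\kappa_2$ and $\kappa_3$, and
\begin{equation}
\begin{gathered}
m_1=9.1\pm0.2~{\rm meV},\qquad m_2=12.6\pm0.2~{\rm meV},\\
m_3=50.9\pm0.2~{\rm meV},\qquad \textstyle\sum_i m_i=72.6\pm0.4~{\rm meV}.
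\end{gathered}
\label{masses}
\end{equation}
The sum exceeds the 95\% cosmological limit of $64$ meV derived with a cosmological constant, but lies well below the limit of about $160$ meV for evolving dark energy \cite{DESI}. For $r\to0$ the $e\mu$ element of $M_\nu$ vanishes. A lightest mass of at least several meV is a known feature of that texture \cite{Zero}.

As a direct check, the solution in the democratic basis is
\begin{equation}
\begin{aligned}
L&=0.32246\,J+{\rm diag}(-0.01613,\;0.02109,\;0.08716)\,,\\
M_\nu/{\rm meV}&=1.409\,J+{\rm diag}(-10.436,\;11.123,\;49.392)\,.
\end{aligned}
\end{equation}
For a matrix $CJ+{\rm diag}(d_k)$, the eigenvalues $\lambda$ obey $C\sum_k(\lambda-d_k)^{-1}=1$, and the eigenvectors have components proportional to $(\lambda-d_k)^{-1}$. These formulas return the values of $r$, $|U_{\alpha i}|$ and $m_i$ given above. The pairing term comes out dominant for the charged leptons and small for the neutrinos, with $C_\nu$ less than 3\% of $m_3$. The qualitative picture of Ref.~\cite{FX} thus emerges from the solution.

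Everything so far holds for both Dirac and Majorana neutrinos. In the Majorana case the effective mass for neutrinoless double-$\beta$ decay is $|m_{ee}|=|\sum_i\kappa_iU_{ei}^2|=1.4\pm0.1$ meV.

Majorana masses may also be lifted towards degeneracy. Adding an imaginary part $i\mu$ to $a_\nu$ adds $\mu^2{\bf 1}$ to $M_\nu M_\nu^\dagger$. All oscillation probabilities are unchanged, so Eqs.~(\ref{rule}) and (\ref{pred}) remain valid. Every $m_i^2$ and also $|m_{ee}|^2$ grow by $\mu^2$. The masses (\ref{masses}) are then lower limits, and
\begin{equation}
m_1^2-|m_{ee}|^2=(9.0\pm0.2~{\rm meV})^2 .
\end{equation}

A phase of $C_\nu$ relative to $b_\nu$ does modify the sum rule, and it produces $CP$ violation in oscillations. An example that still has the form (\ref{ansatz}) is
\begin{equation}
\begin{aligned}
L={}&0.32246\,J+{\rm diag}(-0.015957,\;0.020785,\;0.087293)\,,\\
M_\nu/{\rm meV}={}&(2.300-0.501\,i)\,J+3.25\,i\,{\bf 1}\\
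&+{\rm diag}(-11.074,\;10.066,\;48.332)\,.
\end{aligned}
\end{equation}
We use the convention $M_\nu M_\nu^\dagger=U\,{\rm diag}(m_i^2)\,U^\dagger$ in the charged-lepton basis. The eigenvalues are $m_i^2=(89.7,\,163.9,\,2595.7)~{\rm meV}^2$, and all six central values in Eq.~(\ref{data}) are reproduced up to rounding. Here $\sum_im_i=73$ meV and $|m_{ee}|=3.9$ meV. With two more parameters, this example is a fit to the oscillation data rather than a prediction. We have not mapped the full complex parameter space.

Finally, the common breaking (\ref{ansatz}) is a hypothesis that we have not derived from a scalar potential, and $\theta_{12}$ and $\theta_{13}$ enter as inputs. Its real form is easy to test. It would be excluded by a first-octant $\theta_{23}$, by the inverted ordering, by $CP$ violation in oscillations, or by a firm bound $\sum_im_i<70$ meV.

\section{Acknowledgements}
The democratic ansatz for the leptons and the use of a neutrino pairing term are taken from Refs.~\cite{FX,FX04}. The methods for rank-one modifications and projections of symmetric matrices are standard \cite{Golub}. All numerical results were evaluated by hand from the formulas in the text.

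\section{References}
\renewcommand{\refname}{}
\end{document}
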